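\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ren}{\mathcal R}
\newcommand{\done}[1]{\renewcommand{\qedsymbol}{$\square$ (#1)}}

\title{Full Islands of Lorenz Maps by Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Martens and de Melo that every archipelago of a monotone Lorenz family contains a full island. Prescribed kneading sequences are realized by minimizing a linear function over the parameters that dominate them.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the Full-Island Theorem of \cite{MM}. Lorenz maps are the discontinuous interval maps that describe geometric Lorenz flows \cite{GW}. The theorem says that a monotone two-parameter family displays the essential dynamics of every Lorenz map, and that it does so again, after renormalization, within a single island of each type. We first recall the definitions. Statement numbers in \cite{MM} refer to the arXiv version.

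\begin{defn}
A \emph{Lorenz map} $f$ of $[P,Q]$, $P<0<Q$, consists of continuous strictly increasing maps $f_-:[P,0]\to[P,Q]$ and $f_+:[0,Q]\to[P,Q]$ which fix $P$ and $Q$ respectively. It is $C^r$ with \emph{exponent} $\rho$ if each of $f_\pm$ is a $C^r$ diffeomorphism composed with $|x|^\rho$. It is \emph{non-trivial} if $f_+(0)\le 0\le f_-(0)$.
\end{defn}

A point is \emph{precritical} if its orbit reaches $0$. Any other point has an \emph{itinerary}: the sequence of letters $L,R$ telling whether its iterates lie to the left or to the right of $0$. A \emph{homterval} is a maximal non-degenerate interval with no precritical point in its interior. A map without homtervals is \emph{simple}.

\begin{defn}\label{d:ess}
A \emph{maximal semiconjugacy} from $f$ to $\hat f$ is a continuous non-decreasing surjection $h$, with $h(0)=0$ and $h\circ f_\pm=\hat f_\pm\circ h$, each of whose fibres is a point, a homterval, or an interval of points asymptotic to periodic orbits. Two Lorenz maps are \emph{essentially conjugated} if they have maximal semiconjugacies onto a common simple map. For Lorenz maps with only countably many itineraries, the map of a one-point space is allowed as the common factor (see Remark 1).
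\end{defn}

\begin{defn}
A \emph{monotone Lorenz family} is a continuous family $F_\lambda=(\phi_s,\psi_t)$, $\lambda=(s,t)\in[0,1]^2$, of $C^3$ Lorenz maps of $[-1,1]$ with exponent larger than one (see Remark 2), such that
\begin{enumerate}
\item[1)] $\phi_s(x)$ increases with $s$ and $\psi_t(x)$ increases with $t$;
\item[2)] $\phi_0(0)=0$, $\phi_1(0)=1$, $\psi_0(0)=-1$, $\psi_1(0)=0$;
\item[3)] $F_\lambda$ has negative Schwarzian derivative and $DF_\lambda(\pm1)>1$.
\end{enumerate}
A family of Lorenz maps is \emph{full} if each non-trivial $C^2$ Lorenz map is essentially conjugated to one of its members.
\end{defn}

A point or an interval \emph{follows} a word $w$ of length $n$ if its iterates of order $0,\dots,n-1$ lie strictly on the sides of $0$ prescribed by $w$.

\begin{defn}
Let $\alpha,\beta$ be words of lengths $a,b$. A \emph{renormalization of type} $(\alpha,\beta)$ of $f$ is a non-trivial Lorenz map $\Ren f=(f^a,f^b)$ of an interval $[p,q]$ which is the first return map to $(p,q)$, where $(p,0)$ follows $\alpha$ and $(0,q)$ follows $\beta$. The type $(L,R)$ is reserved for $\Ren f=f$.

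The \emph{archipelago} $A_{\alpha,\beta}$ of a family is the set of parameters having a renormalization of this type. The components of its interior are its \emph{islands}. An island is \emph{full} if the renormalizations over its closure form a full family.
\end{defn}

\begin{thm}[{\cite[Theorem 1.9]{MM}}]\label{main}
Let $F$ be a monotone Lorenz family, and let $(\alpha,\beta)$ be the type of a renormalization of some Lorenz map. Then $A_{\alpha,\beta}$ contains a full island.
\end{thm}

The type $(L,R)$ gives the following.

\begin{cor}[{\cite[Theorem 1.6]{MM}}]
Every monotone Lorenz family is full.
\end{cor}

The proof in \cite{MM} has three stages. Finite combinatorics are realized by a degree argument for a Thurston pull-back map on a simplex, following \cite{MS}. A suitable island is located by studying its boundary curves, vertices and extremal points. General combinatorics are obtained as limits. I know of no other proof covering all types. A sharper description of the archipelagoes is given in \cite{MW1} for a class of monotone types, and \cite{MW2} quotes the theorem from \cite{MM}. The Thurston map also underlies the computations in \cite{W} and the recent realization theorems in \cite{FMSV,MaP}.

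Here those three stages are replaced by one minimization. Given a pair of sequences $k=(k^-,k^+)$, consider the parameters whose kneading sequences satisfy $K^-\ge k^-$ and $K^+\le k^+$. Lowering $s$ preserves the second inequality, and raising $t$ preserves the first. Hence both are equalities at a point of this set where $s-t$ is smallest. It remains to see that such a point exists, and Section 4 shows that the set is closed unless it already contains a realization of $k$. The same fact produces the island, in Section 5. Section 6 translates kneading sequences into semiconjugacies. The only result quoted without proof is the Minimum Principle for maps with negative Schwarzian derivative.

Several ingredients are borrowed. The use of the diagonals $s-t=\mathrm{const}$, the first half of the proof of Lemma \ref{closed}, and the quotient in Lemma \ref{factor} come from \cite{MM}. The admissibility condition and Lemma \ref{shift} are those of \cite{HS}, and the description of renormalization by a substitution is standard \cite{GS}. Lemma \ref{jump} is a version of the analysis of jumps behind the unimodal intermediate value theorem of \cite{MT}. That two contracting branches near $0$ can only produce rotation-like combinatorics is known from the gluing bifurcation \cite{GGT}, and Lemma \ref{euclid} expresses it through the Euclidean algorithm familiar from Sturmian words. The last step of Lemma \ref{fibre} is the Denjoy--Schwartz argument \cite{S}. What I have not found elsewhere is the minimization, the dichotomy of Proposition \ref{limit} on which it rests, and the resulting construction of the island.

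\subsection*{Remarks}

The definitions above make explicit three points that are tacit in \cite{MM}.

1. A simple Lorenz map has uncountably many itineraries, and so has any map semiconjugate onto it. Without the last sentence of Definition \ref{d:ess}, a map such as $F_{(0,1)}$ would not be essentially conjugated to anything, and no family could be full. The quotient in \cite[Lemma 6.2]{MM} collapses these maps to a point. In all other cases our common factor is a true simple Lorenz map.

2. The condition $\rho>1$ enters \cite{MM} as hypothesis 2) of Proposition 4.1, and it cannot be dropped. Put $\chi(x)=x+\epsilon x(1-x)$ and
\[
\phi_s(x)=-1+(1+s)\chi(1+x),\qquad \psi_t(x)=1-(2-t)\chi(1-x).
\]
This family satisfies 1)--3) with $\rho=1$. Let $A,B\ge1$ be the largest slopes of the two branches. A renormalization of type $(LRR,RLL)$ is non-trivial only if $B^2s\ge(1+B)(1-t)>0$ and $A^2(1-t)\ge(1+A)s$, whence $(AB)^2\ge(1+A)(1+B)\ge 2(A+B)$. Its branches map into $[p,q]$ only if $\big(\frac{1-\epsilon}{1+\epsilon}\big)^3(AB)^2\le A+B$. So this archipelago is empty for small $\epsilon$. Yet the type occurs, for any odd Lorenz map sending $[-1,0]\to[4,5]\to[2,3]\to[-1,1]$, each interval onto the next.

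3. Renormalizations are required to be non-trivial, as they are in Lemma 3.1 and Proposition 5.1 of \cite{MM}.

\subsection*{Notation}

Sequences in $\{L,R\}^{\mathbb N}$ carry the product topology and the lexicographic order with $L<R$. The \emph{shifts} of $\omega$ are the sequences $\sigma^n\omega$, $n\ge0$. \emph{Aperiodic} means not eventually periodic. For a non-empty word $w$ we will use two facts. A sequence lying between two sequences that begin with $w$ also begins with $w$. Moreover, by iteration,
\begin{equation}\label{iter}
\omega\le w\omega\ \Rightarrow\ \omega\le w^\infty,\qquad\qquad \omega\ge w\omega\ \Rightarrow\ \omega\ge w^\infty .
\end{equation}

We write $f^n(x_\pm)$ for the one-sided limits of $f^n$ at $x$. Conjugation by $x\mapsto-x$ exchanges $L$ and $R$ and acts on parameters by $(s,t)\mapsto(1-t,1-s)$. Thus every statement has a mirror image, and only one of the two will be proved.

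\section{Kneading Sequences}

This section collects the combinatorial facts that we need. Let $f$ be a Lorenz map. Its precritical points are countable, and the itinerary $i(x)$ of the other points is non-decreasing in $x$. Let $i^-(x)\le i^+(x)$ be the limits of $i$ from the left and from the right (both equal to $i(x)$ at $P$ and $Q$). The \emph{kneading pair} of $f$ is
\[
K(f)=(K^-,K^+)=(i^-(0),i^+(0)).
\]
If $x$ is precritical, then $i^\pm(x)=wK^\pm$ for some word $w$. Otherwise $i^\pm(x)=i(x)$. In a monotone family we write $i_\lambda^\pm$ and $K(\lambda)$.

\begin{lem}\label{basic}
In a monotone Lorenz family:
\begin{enumerate}
\item[1)] $K^-$ and $K^+$ are non-decreasing in $s$ and in $t$.
\item[2)] If $\lambda_j\to\lambda$ and $x_j\to x$, all limit points of $i^\pm_{\lambda_j}(x_j)$ lie in $[i_\lambda^-(x),i_\lambda^+(x)]$. In particular the sets $\{K^->\omega\}$ and $\{K^+<\omega\}$ are open in $[0,1]^2$.
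\item[3)] $K^-=L^\infty$ if $s=0$, $K^-=LR^\infty$ if $s=1$, $K^+=RL^\infty$ if $t=0$, and $K^+=R^\infty$ if $t=1$.
\end{enumerate}
\end{lem}

\begin{proof}
As long as two orbits have the same symbols, the one belonging to the larger parameter stays weakly to the right of the other. This gives 1). If $x$ is not precritical for $F_\lambda$, then 2) follows from continuity. In general, squeeze $x$ between two such points. Part 3) is read off from the critical values.
\done{Lemma \ref{basic}}\end{proof}

\begin{defn}
Let $k^-\ne L^\infty$ begin with $L$ and $k^+\ne R^\infty$ begin with $R$. The pair $k=(k^-,k^+)$ is \emph{admissible} if no shift of $k^-$ lies in $(k^-,k^+]$ and no shift of $k^+$ lies in $[k^-,k^+)$.
\end{defn}

The kneading pair of a simple map is admissible. Indeed, for such a map $x<y$ implies $i^+(x)<i^-(y)$. So $K^-\ne L^\infty$, and a shift $i^-(z)$ of $K^-$ is at most $K^-$ when $z\le0$ and larger than $K^+$ when $z>0$.

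\begin{lem}\label{euclid}
Let $k$ be admissible and suppose that, for some non-empty words $w,v$,
\[
k^-=wv\kappa,\qquad k^+=vw\kappa',\qquad \kappa\le\kappa'.
\]
Then $\kappa=\kappa'$, and $k^-,k^+$ are aperiodic.
\end{lem}

\begin{proof}
The word $w$ begins with $L$ and $v$ begins with $R$, so admissibility gives $v\kappa>k^+$ and $w\kappa'<k^-$. Cancelling prefixes,
\begin{equation}\label{chain}
w\kappa'<\kappa\le\kappa'<v\kappa .
\end{equation}
Suppose that $\kappa>k^+$. Then $\kappa$ and $\kappa'$ lie between $k^+$ and $v\kappa$, so both begin with $v$. The hypothesis therefore holds for the words $(wv,v)$, with $v$ deleted from the front of both tails. Likewise, if $\kappa'<k^-$, it holds for $(w,vw)$, with $w$ deleted from both tails.

One of these two moves is always available. Otherwise admissibility gives $\kappa\le k^-=wv\kappa$ and $\kappa'\ge k^+=vw\kappa'$. By \eqref{iter} we would get $v\kappa\le(vw)^\infty\le\kappa'$, against \eqref{chain}.

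So the process never stops, and each move deletes a common prefix of the tails. Hence $\kappa=\kappa'$. It cannot end by repeating one move forever, since the tails $v^\infty$ and $w^\infty$ violate \eqref{chain}. Thus the length of $w$ tends to infinity, and the shifts $w\kappa'$ of $k^+$ converge to $k^-$ without being equal to it. So $k^+$ is aperiodic, and so is $k^-$, which has the same tail.
\done{Lemma \ref{euclid}}\end{proof}

\section{Renormalization and Substitution}

From now on we fix $F$ and $(\alpha,\beta)$ as in Theorem \ref{main}. Let $W$ be the open interval of sequences $(\alpha^\infty,\beta^\infty)$, and let $\Theta$ be the substitution $L\mapsto\alpha$, $R\mapsto\beta$. It is strictly increasing, and whenever $f$ has a renormalization of this type,
\begin{equation}\label{subst}
K(f)=\Theta K(\Ren f).
\end{equation}
For the type $(L,R)$ the three lemmas below are immediate, so we exclude it in their proofs. Then $\alpha$ contains the letter $R$. For otherwise $p$ would be fixed, the orbit of $q$ could enter neither $(p,q)$ nor the invariant interval $[P,p]$, and the type would be $(L,R)$.

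\begin{lem}\label{type}
If $\gamma$ is a non-empty proper suffix of $\alpha$ or $\beta$, and $\alpha^\infty\le\omega\le\beta^\infty$, then $\gamma\omega\notin W$. If $k$ is admissible, so is $\Theta k$.
\end{lem}

\begin{proof}
Take any $f$ with a renormalization of type $(\alpha,\beta)$. The points $p,q$ have itineraries $\alpha^\infty,\beta^\infty$ and their orbits avoid $(p,q)$. So no shift of $\alpha^\infty$ or $\beta^\infty$ lies in $W$.

Say $\gamma$ is a suffix of $\alpha$, so that $\gamma\alpha^\infty=i(f^j(p))$ with $0<j<a$. We have $f^j(p)\ne p$, because $f^j(p,0)$ misses $(p,q)$. Distinct points of a periodic orbit have distinct itineraries, since periodic points of an increasing map of an interval are fixed. Hence either $\gamma\alpha^\infty\ge\beta^\infty$, and we are done, or $\gamma\alpha^\infty<\alpha^\infty$. In the second case $\gamma\beta^\infty\le\alpha^\infty$, for otherwise $\alpha^\infty\in\gamma W$ would have a shift in $W$. This proves the first claim.

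A shift of $\Theta k^\pm$ is either the image under $\Theta$ of a shift of $k^\pm$, or has the form $\gamma\omega$ above. As $\Theta$ is strictly increasing and $[\Theta k^-,\Theta k^+]\subset W$, the second claim follows.
\done{Lemma \ref{type}}\end{proof}

\begin{lem}\label{criterion}
If $\alpha^\infty<K^-(f)<\alpha\beta^\infty$ and $\beta\alpha^\infty<K^+(f)<\beta^\infty$, then $f$ has a renormalization of type $(\alpha,\beta)$.
\end{lem}

\begin{proof}
The points $x$ with $i^-(x),i^+(x)\in W$ form an open interval $(p,q)$ containing $0$. For $x\in(p,0)$ both sequences lie in $(\alpha^\infty,\alpha\beta^\infty)=\alpha W$. So $(p,0)$ follows $\alpha$, and $f^a$ maps it into $(p,q)$. By Lemma \ref{type} the intermediate images miss $(p,q)$. In particular they stay away from $0$, so $p$ follows $\alpha$ too.

If $f^a(p)>p$, then $i^\pm(p)\in\alpha W\subset W$, which is false. So $f^a(p)=p$. Finally $f^a(0_-)>0$, because $K^-\ne\alpha^\infty$. The interval $(0,q)$ is treated in the same way.
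\done{Lemma \ref{criterion}}\end{proof}

The next lemma shows that the closure of an island does carry a family of renormalizations. We use the Minimum Principle \cite[Section II.6]{MS}: if $g$ has negative Schwarzian derivative and $Dg>0$ on an interval, then $Dg(y)>\min\{Dg(x),Dg(z)\}$ for $x<y<z$ in that interval.

\begin{lem}\label{closed}
The set $A_{\alpha,\beta}$ is closed. On it, $\Ren F_\lambda$ is unique and is a continuous family of $C^3$ Lorenz maps.
\end{lem}

\begin{proof}
Let $f=F_\lambda$ with $\lambda\in A_{\alpha,\beta}$, and let $(l,0)\ni p$ be the largest interval following $\alpha$. Then $f^j(l_+)=0$ for some $0<j<a$, and $f^j(l,p)\supset(0,q)$.

We claim that $f^a(l_+)\le l$. If not, $f^a$ maps $(l,p)$ into itself, so neither $(l,p)$ nor $(0,q)$ contains a precritical point. Non-triviality then forces $f^b(0_+)=0$. But now $f^a(l_+)=f^{a-j}(0_+)$ is a precritical point in $(l,p)$, a contradiction.

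Since also $f^a(0_-)\ge0$, each fixed point of $f^a$ in $(l,0)$ has on either side a point with $Df^a\ge1$. By the Minimum Principle all these fixed points have $Df^a>1$, so $p$ is the only one. Likewise $q$ is unique.

Let $\lambda_j\to\lambda$ with $\lambda_j\in A_{\alpha,\beta}$, and pass to a subsequence along which $p_j\to p$ and $q_j\to q$. The derivatives $DF_\mu(x)$ are bounded and tend to $0$ with $x$, uniformly in $\mu$. As $DF^a_{\lambda_j}(p_j)>1$, we get $p<0$, and likewise $q>0$. So the intermediate images of $(p_j,0)$ and $(0,q_j)$ stay at a definite distance from $0$, where the maps converge in $C^3$. All conditions defining a renormalization pass to the limit, and by uniqueness the limit does not depend on the subsequence.
\done{Lemma \ref{closed}}\end{proof}

\section{Limits of Dominating Parameters}

For an admissible pair $k$ put
\[
X(k)=\{\lambda:\ K^-(\lambda)\ge k^-,\ K^+(\lambda)\le k^+\}.
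\]
We determine how this set can fail to be closed. Throughout the section $\lambda_j\to\lambda$, and we write $f=F_\lambda$, $f_j=F_{\lambda_j}$ and $i_j^\pm=i^\pm_{\lambda_j}$.

\begin{lem}\label{jump}
Let $k$ be admissible and $K^-(\lambda)<k^-\le K^-(\lambda_j)$ for all $j$. Then there is a least $n\ge1$ with $f^n(0_-)=0$. Let $w$ be the first $n$ symbols of $K^-(\lambda)$, and let $x_j=f_j^n(0_-)$. Then $k^-=w\eta$ with
\[
k^+<\eta\le K^+(\lambda),
\]
and for large $j$ we have $x_j>0$, $K^-(\lambda_j)=w\,i_j^-(x_j)$ and $\eta\le i_j^-(x_j)$.
\end{lem}

\begin{proof}
If $f(0_-)$ were not precritical, $K^-(\lambda_j)$ would converge to $K^-(\lambda)$, which is impossible. So $n$ exists, and $K^-(\lambda)=w^\infty$. By continuity $x_j\to0$, and $K^-(\lambda_j)=w\,i_j^-(x_j)$ for large $j$. As $k^-$ lies between these sequences, $k^-=w\eta$ with $\eta\le i_j^-(x_j)$.

If $\eta\le k^-$, then $k^-\le wk^-$, and \eqref{iter} gives $k^-\le w^\infty$, contrary to the hypothesis. So $\eta>k^+$ by admissibility. Hence $i_j^-(x_j)$ begins with $R$, that is, $x_j>0$. Finally $\eta\le K^+(\lambda)$ by Lemma \ref{basic}(2).
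\done{Lemma \ref{jump}}\end{proof}

\begin{prop}\label{limit}
Let $k$ be admissible, $\lambda_j\in X(k)$ and $\lambda\notin X(k)$. Then $K(\lambda_j)=k$ for large $j$, and $k^-,k^+$ are aperiodic.
\end{prop}

\begin{proof}
Say $K^-(\lambda)<k^-$, and take $n,w,\eta,x_j$ from Lemma \ref{jump}. That lemma also gives $K^+(\lambda)>k^+$, so its mirror image applies. We obtain a word $v$ of length $m$ with $k^+=v\zeta$, and points $y_j=f_j^m(0_+)<0$ tending to $0$, such that
\[
K^+(\lambda_j)=v\,i_j^+(y_j),\qquad i_j^+(y_j)\le\zeta<k^-.
\]
Let $j$ be large. Then $[y_j,0)$ follows $w$ and $(0,x_j]$ follows $v$ under $f_j$. Since the exponent exceeds one, $Df_j^n<1$ on the first interval and $Df_j^m<1$ on the second. Therefore
\[
f_j^m(x_j)<x_j+y_j<f_j^n(y_j).
\]
It follows that $i_j^-(x_j)=v\xi$ and $i_j^+(y_j)=w\xi'$ with $\xi\le\xi'$. From $k^+<\eta\le v\xi$ we get $\eta=v\kappa$ with $\kappa\le\xi$. From $w\xi'\le\zeta<k^-$ we get $\zeta=w\kappa'$ with $\xi'\le\kappa'$. Altogether,
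\[
k=(wv\kappa,\ vw\kappa'),\qquad K(\lambda_j)=(wv\xi,\ vw\xi'),\qquad \kappa\le\xi\le\xi'\le\kappa'.
\]
By Lemma \ref{euclid} the four tails are equal and aperiodic.
\done{Proposition \ref{limit}}\end{proof}

\section{An Island Realizing All Admissible Pairs}

We now construct the island. The pair $k_*=(\alpha\beta^\infty,\beta\alpha^\infty)=\Theta(LR^\infty,RL^\infty)$ is admissible by Lemma \ref{type}. The parameter square is the union of the four sets
\begin{align*}
X_*&=\{K^-\ge\alpha\beta^\infty,\ K^+\le\beta\alpha^\infty\}, &
V^-&=\{K^-<\alpha\beta^\infty,\ K^+<\beta^\infty\},\\
Z&=\{K^-\le\alpha^\infty,\ K^+\ge\beta^\infty\}, &
V^+&=\{K^->\alpha^\infty,\ K^+>\beta\alpha^\infty\}.
\end{align*}
Indeed, a point outside $V^-\cup V^+$ violates one inequality of each, and the only consistent choices are $X_*$ and $Z$. Notice that $(1,0)\in X_*$ and $(0,1)\in Z$.

\begin{lem}\label{open}
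The sets $X_*$ and $Z$ are closed, and $V^-$ and $V^+$ are open in the square.
\end{lem}

\begin{proof}
The set $X_*=X(k_*)$ is closed by Proposition \ref{limit}, because $k_*^\pm$ are eventually periodic. The set $Z$ is closed by Lemma \ref{basic}(2).

The condition $K^+<\beta^\infty$ is open. So if $V^-$ is not open, there are $\lambda_j\to\lambda\in V^-$ with $K^-(\lambda_j)\ge\alpha\beta^\infty$. Lemma \ref{jump} then gives a proper shift $\eta$ of $\alpha\beta^\infty$ with $\beta\alpha^\infty<\eta\le K^+(\lambda)<\beta^\infty$. Thus $\eta\in W$, which contradicts Lemma \ref{type}.
\done{Lemma \ref{open}}\end{proof}

Let $u(s,t)=s-t$, and call the level sets of $u$ \emph{diagonals}. Both $K^-$ and $K^+$ are non-decreasing along each diagonal. Consequently,
\begin{equation}\label{diag}
\text{on a diagonal that meets $Z$, every point has } K^-\le\alpha^\infty \text{ or } K^+\ge\beta^\infty .
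\end{equation}
Define
\[
u_1=\min_{X_*}u,\qquad u_0=\max\{u(\lambda):\lambda\in Z,\ u(\lambda)\le u_1\},
\]
\[
I=V^-\cap V^+\cap\{u_0<u<u_1\}.
\]
By \eqref{diag}, $u_0<u_1$. The strip $\{u_0<u<u_1\}$ misses $X_*$ and $Z$, so it is covered by the open sets $V^\pm$. By connectedness,
\begin{equation}\label{cross}
\text{every segment in this strip that meets both $V^-$ and $V^+$ meets $I$.}
\end{equation}

\begin{prop}\label{island}
The set $I$ is contained in a single island of $A_{\alpha,\beta}$, and $u(I)=(u_0,u_1)$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(3), $V^+$ misses the sides $s=0$ and $t=0$, and $V^-$ misses the sides $s=1$ and $t=1$. So $V^-\cap V^+$ and $I$ are open in the plane. By Lemma \ref{criterion}, $I\subset A_{\alpha,\beta}$.

Each diagonal of the strip has its lower end in $V^-$ and its upper end in $V^+$, so it meets $I$ by \eqref{cross}. The intersection is an interval, by monotonicity. Thus $u:I\to(u_0,u_1)$ is an open surjection with connected fibres, and $I$ is connected.
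\done{Proposition \ref{island}}\end{proof}

\begin{prop}\label{realize}
For every admissible pair $k$ there is $\lambda\in\overline I$ with $K(\Ren F_\lambda)=k$.
\end{prop}

\begin{proof}
Let $\ell=\Theta k$. This pair is admissible, and
\[
\alpha^\infty<\ell^-\le\alpha\beta^\infty,\qquad \beta\alpha^\infty\le\ell^+<\beta^\infty .
\]
By Lemma \ref{closed}, $\overline I\subset A_{\alpha,\beta}$. In view of \eqref{subst} it suffices to find $\lambda\in\overline I$ with $K(\lambda)=\ell$. Put
\[
Y=X(\ell)\cap\{u_0\le u\le u_1\}.
\]
This set is not empty, because $X_*\subset X(\ell)$. By \eqref{diag} it misses the diagonal $u=u_0$.

\emph{Case I: $Y$ is not closed.} Proposition \ref{limit} gives $\lambda\in Y$ with $K(\lambda)=\ell$, and shows that $\ell^\pm$ are aperiodic. Then $\ell^-\ne\alpha\beta^\infty$ and $\ell^+\ne\beta\alpha^\infty$. So $\lambda$ belongs to the open set $V^-\cap V^+$, and hence to $\overline I$.

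\emph{Case II: $Y$ is closed.} Let $\lambda=(s,t)$ minimize $u$ on $Y$. We have $u(\lambda)>u_0$, and $s>0$, $t<1$ by Lemma \ref{basic}(3). For small $\epsilon>0$ the points
\[
\lambda'=(s-\epsilon,t),\qquad \lambda''=(s,t+\epsilon)
\]
lie on one diagonal of the open strip. By minimality neither is in $X(\ell)$. Monotonicity gives $K^+(\lambda')\le\ell^+$ and $K^-(\lambda'')\ge\ell^-$, so necessarily
\[
K^-(\lambda')<\ell^-,\qquad K^+(\lambda'')>\ell^+ .
\]
Letting $\epsilon\to0$, Lemma \ref{basic}(2) yields $K^-(\lambda)\le\ell^-$ and $K^+(\lambda)\ge\ell^+$. Since $\lambda\in X(\ell)$, this means $K(\lambda)=\ell$.

The same inequalities show that $\lambda'\in V^-$ and $\lambda''\in V^+$. By \eqref{cross} the segment between them meets $I$. As $\epsilon$ is arbitrarily small, $\lambda\in\overline I$.
\done{Proposition \ref{realize}}\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to pass from kneading pairs to essential conjugacy. The three lemmas of this section concern single maps and do not involve the family. Let $\Sigma_f$ be the set of all sequences $i^\pm(x)$. The \emph{itineraries of an interval} with end points $x<y$ are the elements of $\Sigma_f$ in $[i^+(x),i^-(y)]$.

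\begin{lem}\label{shift}
$\Sigma_f$ consists of the sequences with no shift in $(K^-,K^+)$. In particular it is compact and depends only on $K(f)$.
\end{lem}

\begin{proof}
The set $\Sigma_f$ is shift invariant and misses $(K^-,K^+)$. Conversely, let $\omega\notin\Sigma_f$. The sets $\{i^+<\omega\}$ and $\{i^->\omega\}$ are disjoint, non-empty and open in $[P,Q]$, so some point $z$ has $i^-(z)<\omega<i^+(z)$. Then $i^\pm(z)=wK^\pm$ for a word $w$, and deleting $w$ from $\omega$ leaves a sequence in $(K^-,K^+)$.
\done{Lemma \ref{shift}}\end{proof}

\begin{lem}\label{fibre}
Let $f$ be a $C^2$ Lorenz map. Let $T$ be an interval with countably many itineraries and with a precritical point in its interior. Then all points of $T$ are asymptotic to periodic orbits.
\end{lem}

\begin{proof}
An orbit with eventually periodic itinerary is asymptotic to a periodic orbit, because the branches are increasing. So we assume that $T$ has an aperiodic itinerary and derive a contradiction.

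\emph{Step 1: there are homtervals on both sides of $0$.} Let $C$ be the closure, in the interior of $T$, of the set of precritical points. Each itinerary belongs to at most two points of $C$. So $C$ is countable and has an isolated point, which must be precritical. Mapping a neighbourhood of it forward, we find $\delta>0$ such that $(-\delta,0)$ and $(0,\delta)$ contain no precritical point.

\emph{Step 2: some homterval has an aperiodic itinerary.} The aperiodic itineraries of $T$ have countable compact closure, so one of them, $\omega$, is isolated among them. Let $T_n$ be the open interval of interior points of $T$ that follow the first $n$ symbols of $\omega$. For large $n$, the only aperiodic itinerary of $f^n(T_n)$ is $\sigma^n\omega$. If moreover $T_{n+1}\ne T_n$, then $0\in f^n(T_n)$. In that case $\sigma^n\omega$ is the largest aperiodic element of $\Sigma_f$ beginning with $L$, or the smallest beginning with $R$. The shifts of $\omega$ are distinct, so this happens at most twice. Hence $T_n$ is eventually constant, and lies in a homterval with itinerary $\omega$.

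\emph{Step 3: distortion.} The homtervals $H_n$ with itineraries $\sigma^n\omega$ have disjoint interiors. So for some $N$ and all $n\ge N$ they are shorter than $\delta/2$ and, by Step 1, miss $(-\delta,\delta)$. Let $D$ be a Lipschitz constant for $\log Df$ on each side of $(-\delta/2,\delta/2)$, and let $M=e^{2D(Q-P)}$. Take $H=H_N$ and an interval $H'\supsetneq H$ with $|H'\setminus H|\le|H|/M$.

We show by induction that $|f^n(H')|\le2|f^n(H)|$. If this holds for all earlier iterates, they miss $(-\delta/2,\delta/2)$ and have total length at most $2(Q-P)$. Then $Df^n$ varies on $H'$ by a factor at most $M$, which gives the inequality for $n$. Thus no iterate of $H'$ contains $0$, contradicting the maximality of $H$.
\done{Lemma \ref{fibre}}\end{proof}

\begin{lem}\label{factor}
Let $f$ be a $C^2$ Lorenz map.
\begin{enumerate}
\item[1)] If $\Sigma_f$ is countable, the map onto a point is a maximal semiconjugacy.
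\item[2)] If $\Sigma_f$ is uncountable, $f$ has a maximal semiconjugacy onto a simple Lorenz map.
\item[3)] If $\hat f$ is a simple Lorenz map and $K(f)=K(\hat f)$, then $f$ has a maximal semiconjugacy onto $\hat f$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{fibre}, a semiconjugacy is maximal if it collapses every homterval and each fibre has countably many itineraries. This proves 1), and the maps $h$ built below have both properties.

For 2), identify $x$ and $y$ when the interval between them has countably many itineraries. The classes are points or closed intervals, and there is more than one. So the quotient is an interval. Let $h$ be the quotient map, normalized by $h(0)=0$. Every element of $\Sigma_f$ other than $R^\infty$ is $R^j$, $j\ge0$, followed by an itinerary of $[P,0]$. Hence $h(P)<0$, and likewise $h(Q)>0$.

A branch $f_\pm$ maps the itineraries of an interval bijectively onto those of its image. So the branches descend to continuous strictly increasing maps, which form a Lorenz map $\hat f$. If $J$ were an open interval without precritical points of $\hat f$, then $h^{-1}(J)$ would have a single itinerary and would have been collapsed. So $\hat f$ is simple.

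For 3), Lemma \ref{shift} gives $\Sigma_f=\Sigma_{\hat f}$. As $\hat f$ is simple, each $\omega$ in this set belongs to exactly one point $\pi(\omega)$ of its domain, and itineraries of distinct points are separated by other itineraries. The sequences $i^-(x)$ and $i^+(x)$ of $f$ are equal or adjacent in $\Sigma_f$, so $h(x)=\pi(i^\pm(x))$ is well defined. This map is non-decreasing and onto, hence continuous. It fixes $0$, and it intertwines the branches because they act on itineraries by the shift. Each fibre has at most two itineraries.
\done{Lemma \ref{factor}}\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that the island containing $I$, given by Proposition \ref{island}, is full. By Lemma \ref{closed} its closure carries the family $\Ren F_\lambda$. Let $f$ be a non-trivial $C^2$ Lorenz map.

Suppose that $\Sigma_f$ is uncountable. By Lemma \ref{factor}(2), $f$ has a maximal semiconjugacy onto a simple Lorenz map $\hat f$. The pair $K(\hat f)$ is admissible, so Proposition \ref{realize} gives $\lambda\in\overline I$ with $K(\Ren F_\lambda)=K(\hat f)$. By Lemma \ref{factor}(3), $\Ren F_\lambda$ also has a maximal semiconjugacy onto $\hat f$.

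Suppose that $\Sigma_f$ is countable. By Proposition \ref{island} and compactness there is $\lambda\in\overline I$ with $u(\lambda)=u_0$. By \eqref{diag} and \eqref{subst}, the map $\Ren F_\lambda$ has $K^-=L^\infty$ or $K^+=R^\infty$. Its itineraries are therefore eventually constant, hence countable, and Lemma \ref{factor}(1) applies to both maps.

In either case $f$ is essentially conjugated to $\Ren F_\lambda$.
\done{Theorem \ref{main}}\end{proof}

\end{document}
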